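\documentclass[letterpaper,12pt]{amsart}
\title{Degree Bounds for Secant Ideals of Matroids and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\begin{abstract}
We bound the degrees of the generators, and of all higher syzygies, of the $r$th secant ideal of the toric ideal of a $d$-uniform hypergraph. In each homological degree the bound depends only on $d$, $r$, and the size of the largest triangular submatrix in the incidence pattern of the hypergraph. No symmetry is assumed. The result covers all matroids of a fixed rank. It also covers all factor analysis models whose graph of correlated errors omits a fixed complete bipartite graph, and this condition is sharp for subgraph-closed classes when $r\geq 2$. The proof uses a well-quasi-order on hypergraphs, Ramsey's theorem, and a homological comparison between a partial tensor and its completion.
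\end{abstract}

\maketitle

\section{Introduction}

The $r$th secant ideal $I^{\{r\}}$ of a homogeneous prime ideal $I$ consists of the polynomials that vanish on all sums of $r$ points of the cone $V(I)$. Explicit generators are rarely known. A basic problem is therefore to decide, for a given infinite collection of varieties, whether the secant ideals are generated in bounded degree. Sam \cite{Sam2017} showed that they are for Veronese varieties.

We study this problem for the toric varieties given by sets of vertices of the hypersimplex $\Delta(d,n)$. Such a set is a $d$-uniform hypergraph $\Gamma$. Its secant ideal $I_\Gamma^{\{r\}}$ is the kernel of the map
$$\cc[x]=\cc[x_e \mid e\in\Gamma]\longrightarrow \cc[t_{ai}],\qquad x_e\mapsto \sum_{a=1}^r\prod_{i\in e}t_{ai}.$$
The bases of a representable matroid give a torus orbit closure in a Grassmannian. A bipartite graph gives the equations for completing a partial matrix to rank $r$, which arise in the study of matrix rigidity \cite{GHIL}. The complete graph gives the invariants of the $r$-factor model in statistics \cite{DSS}, and deleting an edge allows the corresponding two errors to be correlated.

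The complete graph has received the most attention. Sullivant \cite{Sullivant} found a Gr\"obner basis for $r=2$, and Brouwer and Draisma \cite{BD} proved that this ideal is generated in degree at most five. Drton, Sturmfels, and Sullivant \cite[Question 29]{DSS} asked whether, for each $r$, the equations on a bounded number of vertices generate the ideal. Draisma \cite{Draisma} proved this up to radical. His theorem was extended to tensors in \cite{DEFM}, where the ideal-theoretic question is recorded as open. These finiteness theorems use the action of the full symmetric group. Without symmetry, Laso\'n \cite{Lason} bounded the degrees of the generators and syzygies for $r=1$ and all matroids of a fixed rank.

Our main result replaces symmetry by a numerical condition. The \emph{triangle number} $\tau(\Gamma)$ is the largest $n$ for which there are vertices $v_1,\ldots,v_n$ and $(d-1)$-sets $B_1,\ldots,B_n$ such that $B_i\cup\{v_i\}$ is an edge for all $i$, and $B_i\cup\{v_j\}$ is not an edge when $j>i$.

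\begin{thm}\label{thm:main}
For all $d,r,h,q$ there is a constant $C$ such that, for every $d$-uniform hypergraph $\Gamma$ with $\tau(\Gamma)\leq h$, the space $\Tor_q^{\cc[x]}(\cc[x]/I_\Gamma^{\{r\}},\cc)$ vanishes in degrees greater than $C$. In particular, $I_\Gamma^{\{r\}}$ is generated in a degree that depends only on $d$, $r$, and $h$.
\end{thm}

The theorem applies to all matroids of rank $d$, representable or not, and to all graphs whose complement contains no $K_{s,s}$. In Section \ref{sec:secant} we show that, for $r\geq2$, neither the bound on the rank nor the exclusion of $K_{s,s}$ can be dropped. We also deduce degree bounds for symbolic powers. Our constants are not explicit, and the argument needs characteristic zero.

Several ingredients of the proof have earlier sources. The passage from a well-quasi-order to finite generation follows \cite{AH,Cohen,HS,SS}. The Reynolds operator, and the recovery of a missing entry from a bordered minor, are used as in \cite{Draisma}. The plan of separating torsion modules from the rest, while controlling all syzygies at once, comes from Nagpal, Sam, and Snowden \cite{NSS}. What we add is a well-quasi-order for hypergraphs of bounded triangle number and a comparison between a partial tensor and its completion. The comparison shows that a syzygy of large degree must place a fixed fraction of its multidegree on each of arbitrarily many disjoint sets of vertices, which is impossible.

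\section{The Triangle Number}

In this section, we give examples of hypergraphs with small triangle number and prove that such hypergraphs are well-quasi-ordered. We fix $d\geq2$ throughout, and all hypergraphs are finite and $d$-uniform.

Consider any relation between a set of rows and a set of columns. A \emph{triangle} of size $n$ is a list $(v_1,B_1),\ldots,(v_n,B_n)$ of related pairs such that $v_j$ is not related to $B_i$ when $j>i$. The largest size of a triangle is the triangle number of the relation, a standard lower bound for the minimum rank of a zero pattern \cite{FH}. Call a column \emph{nonzero} if some row is related to it. By adding a pair to the front of a triangle, we see that
\begin{equation}\label{eq:drop}
\text{deleting the rows related to a nonzero column lowers the triangle number.}
\end{equation}

\begin{ex}\label{ex:tau}
(1) Let $\Gamma$ be the set of bases of a matroid of rank $d$. In a triangle, $v_i$ lies in the closures of $B_1,\ldots,B_{i-1}$ but not in the closure of $B_i$. The successive intersections of these closures form a strictly decreasing chain of flats, so $\tau(\Gamma)\leq d$.

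(2) Let $\Gamma$ be a graph whose complement has no subgraph $K_{s,s}$. In a triangle of size $3s$, at least $s$ of the vertices $v_{s+1},\ldots,v_{3s}$ would be distinct from, and nonadjacent to, the vertices $B_1,\ldots,B_s$. Hence $\tau(\Gamma)<3s$. \qed
\end{ex}

We will make two inductions on finite multisets from a well-founded poset. A multiset becomes smaller when one element is replaced by finitely many smaller elements. The resulting order is again well-founded \cite{DM}.

\begin{lemma}\label{lem:wqo}
Let $\Gamma_1,\Gamma_2,\ldots$ be hypergraphs of bounded triangle number on totally ordered sets $V_1,V_2,\ldots$, and let each vertex have a label in $\nn^c$. Then there are $n<n'$ and an increasing injection $V_n\to V_{n'}$ that sends edges to edges and does not decrease any coordinate of any label.
\end{lemma}

\begin{proof}
For a $(d-1)$-set $B$, let $L(B)$ be the set of vertices that extend $B$ to an edge. The \emph{height} of a vertex set $X$ is the largest size of a triangle with rows in $X$. If $X$ meets $L(B)$, then $X\setminus L(B)$ has smaller height by (\ref{eq:drop}). A \emph{range} is a product of $c$ sets, each equal to $\nn$ or of the form $\{0,\ldots,a\}$.

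A \emph{frame} for an infinite subsequence consists of the following data. Each $V_n$ has the same number of distinguished vertices, called pins, which divide the other vertices into consecutive gaps. Each gap has a finite list of \emph{cells}. A cell consists of an integer $\eta\geq0$, a range $Q$, and sets $X_n\subseteq V_n$ of height at most $\eta$. We require that every vertex in a gap of $V_n$ belong to a cell of that gap, meaning that it lies in $X_n$ and has its label in $Q$. Frames exist, since we can use no pins and one cell.

Compare cells first by $\eta$ and then by inclusion of $Q$. Compare gaps as multisets of cells, and frames as multisets of gaps. Choose a subsequence and a frame that is minimal. After passing to a further subsequence, the labels of the pins are nondecreasing in $n$. We may also assume that, for each list of $d$ cells and pins, the existence of an edge with its vertices in the corresponding sets $X_n$ and pins does not depend on $n$.

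Let $n$ be the first index, and assign to each vertex of $V_n$ that is not a pin a cell to which it belongs. For $n'>n$ we try to construct the injection $\phi$. Fix a witness edge of $\Gamma_{n'}$ for each list of cells and pins that has one. Send pins to pins, and treat the other vertices from left to right. Suppose that $i$ is next and that its cell has the set $X_{n'}$. Let $U$ consist of the pins, the vertices of the witnesses, and the images already chosen. Call $v\in X_{n'}$ \emph{suitable} for $i$ if its label is at least that of $i$, and $v\in L(B)$ for every $B\subseteq U$ such that $L(B)$ meets $X_{n'}$. Let $\phi(i)$ be the first suitable vertex in the corresponding gap that follows the images already chosen in that gap.

If this procedure succeeds, then $\phi$ sends edges to edges. Indeed, given an edge of $\Gamma_n$, take the witness for its list of cells and pins. Replace the vertices of the witness by the images under $\phi$, in the order in which those were chosen. Suitability guarantees that each replacement produces an edge.

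Otherwise the procedure fails at the same vertex for infinitely many $n'$. In the gap where it fails, make the images already chosen into new pins. Each of the resulting smaller gaps contains no vertex suitable for some $i$, which does not depend on $n'$. Let $\lambda$ be the label of $i$ and $(\eta,Q,X_{n'})$ its cell. A vertex of the smaller gap that belongs to this cell either has some coordinate of its label below that of $\lambda$, or lies in one of a bounded number of sets $X_{n'}\setminus L(B)$ of height at most $\eta-1$. So in this gap the cell can be replaced by finitely many smaller cells. This contradicts the minimality of the frame.
\end{proof}

\section{Families of Partial Tensors}

In this section, we state a generalization of Theorem \ref{thm:main} that is suited to induction, and we prove its base case.

A \emph{colored hypergraph} $H$ is a hypergraph on a totally ordered set $V=V(H)$, together with a list of subsets of $V$ called colors. A \emph{class} is a set of colored hypergraphs with bounded triangle number and a fixed number of colors. A \emph{morphism} between members of a class is an increasing injection that sends edges to edges and each color into the corresponding color. A \emph{refinement} of a class is a class whose members are obtained from members of the first by appending colors. For instance, we can mark a tuple of vertices by appending singletons. A \emph{natural set} assigns to each member $H$ a subset of $V(H)^n$, for a fixed $n$, in such a way that morphisms send these subsets into each other. We often omit $H$ from the notation.

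A set $G\subseteq V^d$ indexes a partial tensor of variables $(x_p)_{p\in G}$. Its $m$th \emph{flattening} is a partial matrix with rows $V$ and columns $V^{d-1}$. A row $v$ is related to a column $B$ if inserting $v$ into $B$ in position $m$ gives a tuple $p\in G$, and then the entry is $x_p$. A minor is \emph{observed} if all of its entries are present. We allow minors with repeated rows or columns.

\begin{defn}
A \emph{family} on a class consists of finitely many natural sets $G\subseteq V^d$, called \emph{pieces}, and an ideal $I(H)\subseteq R(H)$ for each $H$. Here $R(H)$ is the polynomial ring with separate variables $x_p$ for each piece. It is $\nn^V$-graded by $\deg x_p=e_{p_1}+\cdots+e_{p_d}$. We require the following.
\begin{enumerate}
\item The ideals $I(H)$ are $\nn^V$-graded, and morphisms send them into each other.
\item Each piece has \emph{bounds} $(h_1,\ldots,h_d;k_1,\ldots,k_d)\in\nn^{2d}$. For all $H$, its $m$th flattening has triangle number at most $h_m$, and the observed minors of size $k_m+1$ of this flattening lie in $I(H)$.
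\end{enumerate}
We denote the family by $\Lambda=R/I$.
\end{defn}

A \emph{module} over $\Lambda$ assigns to each $H$ an $\nn^V$-graded $\Lambda(H)$-module $M(H)$, functorially in morphisms. The total degree of $b\in\nn^V$ is $\deg b=\frac1d\sum_v b_v$. We call $M$ \emph{finitely generated} if it is generated by finitely many systems $(g_T)_{T\in\calt}$. In each system $\calt$ is a natural set, the $g_T$ are homogeneous of bounded total degree, and $\phi(g_T)=g_{\phi(T)}$ for all morphisms $\phi$. For example, the images $\phi(f)$ of one homogeneous element $f\in M(H_0)$ form such a system, indexed by the tuples of values of $\phi$.

\begin{defn}
A module $M$ is \emph{tame} if, for each $q$, the total degrees occurring in $\Tor_q^{R(H)}(M(H),\cc)$ are bounded independently of $H$.
\end{defn}

Extensions of tame modules are tame. If $M$ is finitely generated and $M/N$ is tame, then $N$ is generated in bounded degree. Both facts follow from the long exact sequence of $\Tor$.

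\begin{thm}\label{thm:tame}
Every finitely generated module over a family is tame.
\end{thm}

The next lemma reduces this to the tameness of the families themselves.

\begin{lemma}\label{lem:filter}
Let $M$ be finitely generated over $\Lambda$. For each system of generators $(g_T)_{T\in\calt}$ there is a family on the refinement $\{(H,T)\mid T\in\calt(H)\}$, with the same pieces as $\Lambda$, whose ideal contains the annihilator of $g_T$. If these families are tame, then so is $M$.
\end{lemma}

\begin{proof}
Order the generators of $M(H)$ first by system and then lexicographically by $T$. Morphisms preserve this order. Let $J(H,T)$ be the ideal of all $f\in R(H)$ such that $fg_T$ lies in the submodule generated by the earlier generators. These ideals define the required families. The module $M(H)$ has a finite filtration whose quotients are the rings $R(H)/J(H,T)$, shifted by bounded degrees.
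\end{proof}

\begin{lemma}\label{lem:base}
Suppose that every piece of $\Lambda$ is a product $A_1\times\cdots\times A_d$, for all $H$. Then every submodule of a finitely generated module is generated by the images of finitely many elements, and $\Lambda$ is tame.
\end{lemma}

\begin{proof}
Take the $A_m$ to be the projections of the piece, which are natural sets. For each piece introduce variables $c_{\mathbf j}$ and $u_{m,v,j}$, where $\mathbf j\in[k_1]\times\cdots\times[k_d]$, $v\in A_m$, and $j\in[k_m]$. Let $P(H)$ be the polynomial ring in all of these variables, and substitute
$$x_p\mapsto\sum_{\mathbf j}c_{\mathbf j}\,u_{1,p_1,j_1}\cdots u_{d,p_d,j_d}.$$
The kernel is generated by the minors of size $k_m+1$ of the flattenings \cite[Theorem 3.1]{LW}. By the first fundamental theorem of invariant theory, applied to one factor at a time, the image $S(H)$ is the ring of invariants of the product of all the groups $GL_{k_m}$. Thus $\Lambda$ is a quotient of $S$, and it suffices to treat a submodule $N$ of a free $S$-module $F$ whose basis is indexed by finitely many natural sets.

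Consider the extension $PN\subseteq P\otimes_SF$. Order terms first by their basis element, as in Lemma \ref{lem:filter}, and then lexicographically. Here the $c$ variables come first, and the $u$ variables are ordered by vertex and then by their other indices. Morphisms preserve leading terms. If the images of finitely many elements do not generate $PN$, there is a sequence $f_n\in PN(H_n)$ in which no leading term is divisible by an image of an earlier leading term. Pass to a subsequence in which the leading terms use the same natural set and have nondecreasing exponents in the $c$ variables. Label each vertex by its colors, the places where it occurs in the tuple indexing the basis element, and the exponents of its $u$ variables. Lemma \ref{lem:wqo} now gives a contradiction.

So $PN$ is generated by the images of finitely many elements, which we may take in $N$. Applying the Reynolds operator shows that they generate $N$. Finally, $\Tor_q^R(\Lambda,\cc)$ is a subquotient of a term of the Koszul complex, so it is finitely generated. All variables annihilate it, so its degrees are bounded.
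\end{proof}

We now set up the induction, and we keep this notation through Section \ref{sec:fill}. The \emph{weight} of a piece is the pair $(\sum h_m,\sum k_m)$, and weights are compared lexicographically. Suppose that some family is not tame, and choose one whose multiset of weights is minimal. A piece with all $h_m\leq1$ is a product. By Lemma \ref{lem:base}, the counterexample therefore has a piece $G$ with some $h_m\geq2$. We may assume that $h_1\geq2$, and we put $k=k_1$. All $h_m$ are positive, since otherwise $G$ would be empty and could be deleted.

Call a piece \emph{lower} if its weight is less than that of $G$. A family is \emph{small} if its weights are obtained from those of the counterexample by replacing $G$ with finitely many lower pieces. By minimality and Lemma \ref{lem:filter},
\begin{equation}\label{eq:small}
\text{finitely generated modules over small families are tame.}
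\end{equation}
A family is \emph{admissible} if it has a distinguished piece with the same bounds as $G$, and its other pieces have the weights of a small family. We always denote the distinguished piece by $G$. The counterexample is admissible.

Lower pieces will be produced by \emph{cutting}. If the sets $X_m$ are intersections of colors, then $G\cap(X_1\times\cdots\times X_d)$ is a natural set that satisfies the bounds of $G$. When $G$ is partitioned into such sets, we may regard them as separate pieces without changing $R$ or $I$. If $X_m$ is empty or contains no row related to some nonzero column of the $m$th flattening, for all $H$, then $h_m$ can be reduced by one according to (\ref{eq:drop}).

\section{Generic Minors}

In this section, we show that modules annihilated by enough minors of size $k$ are tame. Let $\Lambda$ be admissible. A \emph{$k$-minor} will mean an observed $k\times k$ minor of the first flattening of $G$, together with its list of rows and columns. It has $k$ row slots and $k(d-1)$ column slots. Each slot holds a vertex and has a position in $[d]$. When $k=0$ the only $k$-minor is $1$.

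\begin{defn}
Let $U\subseteq V$. A vertex is \emph{$m$-generic} over $U$ if it is related to every nonzero column of the $m$th flattening of $G$ that has all its entries in $U$. A $k$-minor is generic over $U$ if, for all $m$, its vertices in position $m$ are $m$-generic over $U$. A sequence $\delta_1,\ldots,\delta_s$ of $k$-minors is generic over $U$ if each $\delta_i$ is generic over $U$ together with the vertices of $\delta_1,\ldots,\delta_{i-1}$.

A module is \emph{torsion} if it is finitely generated by elements $g_T$, and there is an $s$ such that $\delta_1\cdots\delta_sg_T=0$ whenever $\delta_1,\ldots,\delta_s$ is generic over the entries of $T$.
\end{defn}

For the off-diagonal entries of a matrix, a vertex is generic over $U$ exactly when it lies outside $U$. Note that quotients of torsion modules are torsion.

\begin{lemma}\label{lem:torsion}
Torsion modules over admissible families are tame.
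\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$ the module is zero. For $s>0$, Lemma \ref{lem:filter} reduces us to an admissible family $\Lambda$ with a marked tuple $T$, in which $\delta_1\cdots\delta_s=0$ for all sequences generic over $T$. For each $m$ and each way of forming a column $B$ from the entries of $T$, let $X_{m,B}$ be the set of rows related to $B$ in the $m$th flattening. If there are none, put $X_{m,B}=V$ instead. Append these sets and their complements as colors.

The $k$-minors generic over $T$ now form a natural set. The ideal $D\subseteq\Lambda$ that they generate is torsion with $s-1$ in place of $s$, if we index each minor by $T$ followed by its slots. Hence $D$ is tame. If $k=0$, then $D=\Lambda$. Otherwise cut $G$ along all of the $X_{m,B}$. One part consists of the tuples whose entries are all generic over $T$. Its $k$-minors vanish in $\Lambda/D$, so $k_1$ drops. On each other part some $h_m$ drops. Thus $\Lambda/D$ is small, and it is tame by (\ref{eq:small}).
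\end{proof}

Genericity is a condition on one vertex at a time. To solve for missing entries we need a condition on whole columns. We say that $k$-minors $\gamma_1,\ldots,\gamma_n$ \emph{border} $U$ if the following hold in the first flattening. Every row of each $\gamma_i$ is related to every column of each $\gamma_j$. Moreover, for every $(a,B)\in G\cap U^d$, the row $a$ is related to all columns of the $\gamma_i$, and the column $B$ is related to all of their rows.

\begin{lemma}\label{lem:mix}
For all $u$ and $n$ there is an $s$ with the following property. If $|U|\leq u$ and $\delta_1,\ldots,\delta_s$ is generic over $U$, then $\delta_1\cdots\delta_s$ lies in the ideal of $\Lambda(H)$ generated by the products $\gamma_1\cdots\gamma_n$ of $k$-minors that border $U$.
\end{lemma}

\begin{proof}
We first find a long subsequence in which each member is generic over $U$ together with all the other members. A \emph{defect} of an increasing $d$-tuple of indices consists of a slot of one of the $d$ minors, say in position $m$, and a way of forming a column of the $m$th flattening from $U$ and the slots of the other minors. We require that this column be nonzero and not related to the vertex in the slot. The number of possible defects is bounded. By Ramsey's theorem, for large $s$ there is a subsequence of any prescribed length in which all $d$-tuples have the same defects.

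Suppose that there is a defect, with its slot in the $c$th of the $d$ minors. Fix the first $c-1$ indices of the subsequence. After them choose indices $l_i$ and sets $J_i$ of $d-c$ indices in the order
$$l_0<J_1<l_1<\cdots<J_e<l_e,\qquad e=h_m+1.$$
Let $B_i$ be the column formed from the fixed indices and $J_i$, and let $v_i$ be the vertex in the slot of $\delta_{l_i}$. For $j<i$, the defect says that $B_i$ is nonzero and not related to $v_j$. Genericity of the sequence says that $B_i$ is related to $v_i$. So $(v_e,B_e),\ldots,(v_1,B_1)$ is a triangle of size $h_m+1$, a contradiction. Hence there are no defects. Since a column involves at most $d-1$ minors, the subsequence has the desired property.

Now we mix the members of this subsequence. Number the $N=k(d-1)$ column slots. A \emph{hybrid of level $\ell$} is obtained from one member, its base, by filling the first $\ell$ column slots from the same slots of $\ell$ distinct other members. These $\ell+1$ members are its sources. A hybrid is observed, because the replacements can be made one at a time, and each new vertex is generic over all the vertices already present.

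Let $K=2+\max_m k_m$, and take $K$ hybrids of level $\ell<N$ with disjoint sources. Let $Y_{ij}$ be the $j$th hybrid with slot $\ell+1$ filled from the $i$th hybrid. Let $m$ be the position of this slot. Expand $Y_{ij}$ along the column containing the slot. The cofactors do not depend on $i$, so each column of the matrix $Y$ is a linear combination of observed columns of the $m$th flattening, restricted to the same $K$ rows. Therefore $\det Y=0$ in $\Lambda(H)$. It follows that the product of the $K$ hybrids lies in the ideal generated by the off-diagonal entries of $Y$. These are hybrids of level $\ell+1$ that use no new sources.

Start with $nL^N$ members, where $L=K$, and apply this step $N$ times, in groups of $K$. The original product then lies in the ideal generated by products of $n$ hybrids of level $N$ with disjoint sources. We claim that any such $n$ hybrids border $U$. Let $a$ be a row of one of them, or the first entry of a tuple in $G\cap U^d$. Then $a$ begins a tuple of $G$ whose entries come from one base, or from $U$. The entries of a column of a hybrid come from distinct members, none of which is a base. Substituting them one at a time shows that $a$ is related to this column. Finally, the rows of the hybrids are $1$-generic over $U$, so they are related to $B$ whenever $(a,B)\in G\cap U^d$.
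\end{proof}

\section{Filling in the Missing Entries}\label{sec:fill}

In this section, we compare an admissible family with a small one and complete the proof of Theorem \ref{thm:tame}. Let $A\subseteq V$ and $\calb\subseteq V^{d-1}$ be the projections of $G$ to the first coordinate and to the remaining coordinates. Put $\widehat G=A\times\calb$. Its first flattening has triangle number at most one. A triangle in any other flattening of $\widehat G$ becomes a triangle for $G$ after changing the first entries of its columns. So $\widehat G$ satisfies the triangle bounds $(1,h_2,\ldots,h_d)$.

\begin{defn}
The \emph{completion} $\widehat\Lambda$ is the quotient of $\Lambda[w_p\mid p\in\widehat G]$ by the differences $w_p-x_p$ for $p\in G$ and, for all $m$, the observed minors of size $k_m+1$ of the $m$th flattening of $w$. We call $\Lambda$ \emph{completable} if $\Lambda\to\widehat\Lambda$ is injective.
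\end{defn}

The completion is a small family, in which $\widehat G$ replaces $G$. If a $k$-minor $\gamma$ can be bordered by the row $a$ and the column $B$, with all entries observed except possibly the corner $p=(a,B)$, we write the bordered determinant as
\begin{equation}\label{eq:border}
\gamma\,w_p-\beta_\gamma(p).
\end{equation}
Here $\beta_\gamma(p)$ involves only observed entries.

We need a standard fact about a generic matrix with a distinguished upper left block. If a polynomial avoids the variables in the block and vanishes on all matrices of rank at most $k$, then it is a combination of minors of size $k+1$ that avoid the block, with coefficients that avoid the block. Indeed, the minors form a Gr\"obner basis whose leading terms are the main diagonals \cite{Sturmfels}, and a minor whose diagonal avoids the block avoids it entirely. So the division algorithm never introduces a variable of the block.

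\begin{lemma}\label{lem:kernel}
Suppose that $f\in\Lambda(H_0)$ maps to zero in $\widehat\Lambda(H_0)$. Then there is an $n$ such that $\gamma_1\cdots\gamma_n\phi(f)=0$ for every morphism $\phi:H_0\to H$ and all $k$-minors $\gamma_1,\ldots,\gamma_n$ that border $\phi(V(H_0))$.
\end{lemma}

\begin{proof}
Write $f$ as a $\Lambda(H_0)$-linear combination of products $\mu\rho$, where $\mu$ is a monomial in $w$ and $\rho$ is a defining relation of $\widehat\Lambda(H_0)$. Let $n$ bound their degrees in $w$. Let $W$ be the span of $1$ and the $w_p$ for $p\in\widehat G(H_0)$. Define linear maps $\theta_i:W\to\Lambda(H)$ by
$$\theta_i(1)=\gamma_i,\qquad\theta_i(w_p)=\beta_{\gamma_i}(\phi(p)),$$
and let $\theta:W^{\otimes n}\to\Lambda(H)$ be their product.

Form a generic matrix with upper left block $(w_p)$ and with separate additional rows and columns for each $\gamma_i$. Since the $\gamma_i$ border $\phi(V(H_0))$, the entries outside the block specialize to observed entries in $\Lambda(H)$. The map $\theta$ factors through polynomials in these entries. On matrices of rank at most $k$ the determinants (\ref{eq:border}) vanish. There the polynomial attached to $\omega_1\otimes\cdots\otimes\omega_n$ equals $\gamma_1\cdots\gamma_n\omega_1\cdots\omega_n$. By the fact above, $\theta$ annihilates every tensor whose product in $\cc[w]$ lies in the ideal of minors of size $k+1$ of the block. In particular, $\theta$ descends to the polynomials in $w$ of degree at most $n$. Extend it to coefficients in $\Lambda(H_0)$ by means of $\phi$.

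Since $\theta(f)=\gamma_1\cdots\gamma_n\phi(f)$, it remains to check that $\theta(\mu\rho)=0$. We have just seen this when $\rho$ is a minor of the first flattening. If $\rho=w_p-x_p$, then $\theta(\mu\rho)$ is a multiple of $\beta_{\gamma_1}(\phi(p))-\gamma_1x_{\phi(p)}$. Up to sign this is an observed minor of size $k+1$, so it is zero. Finally, let $\rho=\det(w_{p_{ij}})$ be a minor of the $m$th flattening with $m\neq1$. Assigning its $j$th column to the $j$th tensor factor shows that $\theta(\mu\rho)$ is a multiple of $\det(\beta_{\gamma_j}(\phi(p_{ij})))$. Now $\beta_\gamma(a,B)$ is a linear combination of the observed entries $x_{(a',B)}$, where $a'$ runs over the rows of $\gamma$, with coefficients independent of $B$. The first entry of $p_{ij}$ does not depend on $i$. So this determinant is a combination of observed minors of size $k_m+1$ of the $m$th flattening, and it vanishes.
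\end{proof}

The next lemma locates the syzygies of a completable family.

\begin{lemma}\label{lem:mass}
Let $\Lambda$ be admissible and completable, and fix $q$. There is a constant $C$ with the following property. If $\Tor_q^{R(H)}(\Lambda(H),\cc)_b\neq0$, then there are at most $k$ columns in $\calb$ such that the set $A^*$ of all $a\in A$ that are unrelated to at least one of them satisfies
$$\sum_{a\in A^*}b_a\geq\deg b-C.$$
\end{lemma}

\begin{proof}
Filter $\widehat\Lambda$ by letting $F_i$ be the $\Lambda$-span of the monomials of degree at most $i$ in $w$. Then $F_0=\Lambda$. The associated graded ring $\gr\,\widehat\Lambda$ is generated over $\Lambda$ by the classes $y_p\in F_1/F_0$ of the $w_p$, and $y_p=0$ for $p\in G$. The minors imposed on $w$ also vanish on $y$. So $\gr\,\widehat\Lambda$ is an admissible family, with the pieces of $\Lambda$ and the additional lower piece $\widehat G$.

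The ideal $\gr_+$ generated by the $y_p$ is torsion. To see this, index $y_{(a,B)}$ by pairs of tuples $(a,B'),(a',B)\in G$. If $\gamma$ borders the entries of these tuples, then (\ref{eq:border}) gives $\gamma w_{(a,B)}\in F_0$, and hence $\gamma y_{(a,B)}=0$. Now apply Lemma \ref{lem:mix} with $n=1$.

The filtration is finite in each degree. So the long exact sequence for $\Lambda\subseteq\widehat\Lambda$ shows that $b$ occurs in $\Tor_q^R(\widehat\Lambda,\cc)$ or in $\Tor_{q+1}^R(\gr_+,\cc)$. Compute these by the Koszul complex on the variables of $R$. In the first case its terms are finitely generated over the small family $\widehat\Lambda$. In the second case they are torsion over $\gr\,\widehat\Lambda$. In both cases all quotients of the terms are tame over the respective family, by (\ref{eq:small}) and Lemma \ref{lem:torsion}. Hence the cycles, and with them the homology, are generated in bounded degree over that family.

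Write $z=w$ in the first case and $z=y$ in the second. The homology is annihilated by the variables of $R$, by the $z_p$ with $p\in G$, and by the minors of size $k+1$ of the first flattening of $z$. Thus $b$ is the sum of a vector of total degree at most $C$ and the multidegree of a monomial $\mu$ that does not annihilate the homology. All factors $z_p$ of $\mu$ have $p\notin G$.

Choose a longest list $(a_1,B_1),\ldots,(a_e,B_e)$ of indices of factors of $\mu$ such that $(a_j,B_i)\in G$ for all $j>i$. These factors are distinct. Modulo the $z_p$ with $p\in G$, the submatrix of $z$ on these rows and columns is triangular, and its determinant divides $\mu$. Hence $e\leq k$. Since the list cannot be extended, every factor $z_{(a,B)}$ of $\mu$ has $a$ unrelated to some $B_i$. So each factor contributes at least one to $\sum_{a\in A^*}b_a$.
\end{proof}

\begin{lemma}\label{lem:completable}
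Completable admissible families are tame.
\end{lemma}

\begin{proof}
Fix $q$, and consider all pairs $(H,b)$ with $\Tor_q^{R(H)}(\Lambda(H),\cc)_b\neq0$. For each pair choose columns and a set $A_1^*$ as in Lemma \ref{lem:mass}. Append as colors the sets of vertices unrelated to these columns, padded with empty sets if there are fewer than $k$, and their complements. On the resulting refinement, cut $G$ into lower pieces and the piece $G'$ of tuples whose first entry is not in $A_1^*$. This is an admissible family with distinguished piece $G'$. It is completable, because its completion maps to $\widehat\Lambda$ compatibly with $\Lambda$.

The rings and their $\Tor$ groups have not changed. So Lemma \ref{lem:mass} applies again to the same degrees $b$, and it gives sets $A_2^*$ disjoint from $A_1^*$. After $d+1$ rounds we have disjoint sets $A_1^*,\ldots,A_{d+1}^*$. If $C$ is the largest of the $d+1$ constants, then
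$$d\cdot\deg b=\sum_v b_v\geq(d+1)(\deg b-C).$$
Therefore $\deg b\leq(d+1)C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Let $\Lambda=R/I$ be the minimal counterexample, and let $R/J$ be its image in $\widehat\Lambda$. The family $R/J$ is admissible, and its completion is again $\widehat\Lambda$. So it is tame by Lemma \ref{lem:completable}, and $J$ is generated in degree at most some $C$. The polynomials of degree at most $C$ form a finitely generated module over the family $\cc$ with no pieces. By Lemma \ref{lem:base}, the images of finitely many homogeneous elements therefore generate $J$. Lemmas \ref{lem:kernel} and \ref{lem:mix} now show that $J/I$ is torsion, so it is tame by Lemma \ref{lem:torsion}. Then $\Lambda$ is an extension of tame modules, a contradiction. Hence all families are tame, and Lemma \ref{lem:filter} gives the theorem.
\end{proof}

\section{Secant Ideals and Symbolic Powers}\label{sec:secant}

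In this section, we deduce the main theorem, apply it to matroids and factor analysis, and show that the hypotheses of these applications are needed.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the class of all ordered hypergraphs $\Gamma$ with $\tau(\Gamma)\leq h$. Let the only piece $G$ consist of all orderings of the edges, and let $I$ be the kernel of $x_p\mapsto\sum_{a=1}^rt_{ap_1}\cdots t_{ap_d}$. A relation for $\Gamma$ remains a relation for any hypergraph containing $\Gamma$. So this is a family with $h_m=h$ and $k_m=r$, and it is tame by Theorem \ref{thm:tame}.

Identify $x_e$ with the variable of the increasing ordering of $e$. Then $R$ is a polynomial ring over $\cc[x]$ in the differences $x_p-x_e$ for the other orderings, and $I$ is generated by these differences and $I_\Gamma^{\{r\}}$. Grade $R$ by degree in the differences. The degree zero part of a minimal free resolution of $R/I$ is a minimal free resolution of $\cc[x]/I_\Gamma^{\{r\}}$.
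\end{proof}

A multihomogeneous generator of degree at most $C$ involves at most $dC$ vertices. So $I_\Gamma^{\{r\}}$ is generated by the secant ideals of the induced subhypergraphs of bounded size. In particular, one finite list of polynomials supplies generators, up to relabeling, for all $\Gamma$ with $\tau(\Gamma)\leq h$.

For a graph $E$ on $[n]$, the \emph{$r$-factor model with error graph $E$} consists of the matrices $LL^T+\Psi$. Here $L$ is a real $n\times r$ matrix, and $\Psi$ is positive definite with off-diagonal support in $E$. The entries on the diagonal and on $E$ are free in the Zariski closure, so the ideal of the model is generated by $I_\Gamma^{\{r\}}$, where $\Gamma$ is the complement of $E$. Example \ref{ex:tau} gives the following.

\begin{cor}\label{cor:apps}
Fix $r$. In each of the following collections, the generators and the syzygies of each fixed order have bounded degree:
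\begin{enumerate}
\item the $r$th secant ideals of the toric ideals of all matroids of a fixed rank;
\item the ideals of all $r$-factor models whose error graph has no subgraph $K_{s,s}$, for a fixed $s$.
\end{enumerate}
\end{cor}

The empty error graph is the case asked about in \cite[Question 29]{DSS}. Both parts of the corollary are sharp in the following sense.

\begin{prop}
Let $r\geq2$.
\begin{enumerate}
\item The $r$th secant varieties of binary matroids of arbitrary rank are not defined in bounded degree, even set-theoretically.
\item For a class of error graphs closed under taking subgraphs, the ideals of the $r$-factor models are generated in bounded degree if and only if the class omits some $K_{s,s}$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $D$, choose a bipartite graph $F$ on $n$ vertices with more than $rn$ edges and girth greater than $2D$ \cite{Erdos}. Let $Z\subseteq\cc^F$ be the closure of the set of points $(\alpha_i\xi_j)_{ij\in F}$. Its toric ideal is generated by the binomials of the cycles of $F$, so it contains no nonzero polynomial of degree at most $D$.

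Suppose that $\Gamma$ has $n$ vertices, and that its affine $r$th secant variety contains $Z$ inside a coordinate subspace $\cc^F$. Then all of its equations of degree at most $D$ vanish on $\cc^F$. But the secant variety has dimension at most $rn$, so it does not contain $\cc^F$. Hence these equations do not define it.

For (1), take the binary matroid of the matrix $(\mathrm{Id}\mid A_F)$, where $A_F$ is the bipartite adjacency matrix. Let $B_0$ be the standard basis. The bases $(B_0\setminus\{i\})\cup\{j\}$ correspond to the edges of $F$. The toric cone contains the points $x(\epsilon)$ with coordinates
$$x_B(\epsilon)=\prod_{i\in B_0\setminus B}\alpha_i\prod_{j\in B\setminus B_0}\epsilon\xi_j.$$
The limits of $(x(\epsilon)-x(0))/\epsilon$ as $\epsilon\to0$ lie on the secant variety and are dense in $Z$.

For (2), one direction is Corollary \ref{cor:apps}. If the class contains every $K_{s,s}$, then it contains the bipartite complement of $F$. For this error graph, $\Gamma$ consists of $F$ and a clique on each side. Use the rows $\alpha_i(1,\sqrt{-1},0,\ldots,0)$ on one side and $\frac12\xi_j(1,-\sqrt{-1},0,\ldots,0)$ on the other. Their products are zero on the cliques and $\alpha_i\xi_j$ on $F$, so the secant variety contains $Z$.
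\end{proof}

Since Theorem \ref{thm:tame} applies to modules, it also controls symbolic powers.

\begin{cor}
For each $\ell$, Theorem \ref{thm:main} holds for the symbolic powers $(I_\Gamma^{\{r\}})^{(\ell)}$, with a constant that also depends on $\ell$.
\end{cor}

\begin{proof}
Use the family $R/I$ from the proof of Theorem \ref{thm:main}. By the Zariski--Nagata theorem, $I^{(\ell)}$ consists of the polynomials that vanish to order at least $\ell$ along $V(I)$. So morphisms preserve these ideals. The ideal $I$ is generated in bounded degree, and hence by the images of finitely many elements, by Lemma \ref{lem:base}. The powers of $I$ thus give a filtration of $R/I^{(\ell)}$ by $\ell$ finitely generated modules over $R/I$. These are tame. Taking the part of degree zero in the differences $x_p-x_e$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} M.~Aschenbrenner and C.~J.~Hillar. Finite generation of symmetric ideals. \emph{Trans. Amer. Math. Soc.} {\bf 359} (2007), 5171--5192.

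\bibitem{BD} A.~E.~Brouwer and J.~Draisma. Equivariant Gr\"obner bases and the Gaussian two-factor model. \emph{Math. Comp.} {\bf 80} (2011), 1123--1133.

\bibitem{Cohen} D.~E.~Cohen. On the laws of a metabelian variety. \emph{J. Algebra} {\bf 5} (1967), 267--273.

\bibitem{DM} N.~Dershowitz and Z.~Manna. Proving termination with multiset orderings. \emph{Comm. ACM} {\bf 22} (1979), 465--476.

\bibitem{Draisma} J.~Draisma. Finiteness for the $k$-factor model and chirality varieties. \emph{Adv. Math.} {\bf 223} (2010), 243--256.

\bibitem{DEFM} J.~Draisma, R.~H.~Eggermont, A.~Farooq, and L.~Meier. Image closure of symmetric wide-matrix varieties. arXiv:2212.12458.

\bibitem{DSS} M.~Drton, B.~Sturmfels, and S.~Sullivant. Algebraic factor analysis: tetrads, pentads and beyond. \emph{Probab. Theory Related Fields} {\bf 138} (2007), 463--493.

\bibitem{Erdos} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} {\bf 11} (1959), 34--38.

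\bibitem{FH} S.~Fallat and L.~Hogben. Variants on the minimum rank problem: a survey II. arXiv:1102.5142.

\bibitem{GHIL} F.~Gesmundo, J.~Hauenstein, C.~Ikenmeyer, and J.~M.~Landsberg. Complexity of linear circuits and geometry. \emph{Found. Comput. Math.} {\bf 16} (2016), 599--635.

\bibitem{HS} C.~J.~Hillar and S.~Sullivant. Finite Gr\"obner bases in infinite dimensional polynomial rings and applications. \emph{Adv. Math.} {\bf 229} (2012), 1--25.

\bibitem{LW} J.~M.~Landsberg and J.~Weyman. On the ideals and singularities of secant varieties of Segre varieties. \emph{Bull. Lond. Math. Soc.} {\bf 39} (2007), 685--697.

\bibitem{Lason} M.~Laso\'n. On the toric ideals of matroids of a fixed rank. arXiv:1601.08199.

\bibitem{NSS} R.~Nagpal, S.~V~Sam, and A.~Snowden. Noetherianity of some degree two twisted commutative algebras. \emph{Selecta Math.} {\bf 22} (2016), 913--937.

\bibitem{Sam2017} S.~V~Sam. Ideals of bounded rank symmetric tensors are generated in bounded degree. \emph{Invent. Math.} {\bf 207} (2017), 1--21.

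\bibitem{SS} S.~V~Sam and A.~Snowden. Gr\"obner methods for representations of combinatorial categories. \emph{J. Amer. Math. Soc.} {\bf 30} (2017), 159--203.

\bibitem{Sturmfels} B.~Sturmfels. Gr\"obner bases and Stanley decompositions of determinantal rings. \emph{Math. Z.} {\bf 205} (1990), 137--144.

\bibitem{Sullivant} S.~Sullivant. A Gr\"obner basis for the secant ideal of the second hypersimplex. arXiv:0804.2897.

\end{thebibliography}
\end{document}
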